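\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\Cc}{C_{\mathsf c}}
\newcommand{\Ac}{A_{\mathsf c}}
\newcommand{\Fd}{\mathcal F_{\mathsf d}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\SAP}{\mathcal{SAP}}
\newcommand{\EAP}{\mathcal{EAP}}
\newcommand{\WAP}{\mathcal{WAP}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Transformability and positive definiteness]{On the Fourier Transformability and Positive Definiteness of Almost Periodic Measures}
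\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the measures with pure point Fourier transform on an arbitrary locally compact abelian group by a one-sided condition on their Fourier--Bohr series. Only the coefficients outside a sector of opening less than $\pi$ have to be controlled, and for a pure point measure only near a Bohr dense set of frequencies. Both relaxations are sharp. We then prove that the positive definite measures span the Fourier transformable ones if and only if the group is compact or discrete, which answers a question of Argabright and Gil de Lamadrid. On $\sigma$-compact groups we determine this span. We finish with a counterexample on $\RR^d$ which is a strongly almost periodic Dirac comb with Delone support.
\end{abstract}

\maketitle

\section{Introduction}

The Poisson summation formula and Bochner's theorem both lead to Fourier transforms of unbounded measures. Argabright and Gil de Lamadrid \cite{AG} built a theory which contains the two, on any locally compact abelian group (LCAG) $G$, and which has become a standard language for mathematical diffraction. In this theory, a pure point transform corresponds to almost periodicity of the measure \cite{GA,MoSt}.

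A strongly almost periodic measure $\mu$ has a Fourier--Bohr series $\Fd(\mu)=\sum_\chi c_\chi(\mu)\delta_\chi$, and this series is the only candidate for $\widehat\mu$. Strungaru \cite[Thm.~7.1]{Str17} proved that $\mu$ is Fourier transformable exactly when the series is weakly admissible, that is, when
\[
\sum_{\chi}|c_\chi(\mu)|\,|\widehat f(\chi)|^2<\infty\qquad\text{for all } f\in\Cc(G)\,.
\]
For $G=\RR^d$ he identified this condition with translation boundedness of $\Fd(\mu)$, and he asked whether the two agree on every group. They do. This follows from the theory of Wiener amalgam spaces and work of Feichtinger, as reviewed in \cite{FRSS}. Related results for the distributional transform on $\RR^d$ can be found in \cite{MRS}. Thus the best criterion known to us assumes that $\mu$ is strongly almost periodic, and asks for a uniform bound on the sum of all the $|c_\chi(\mu)|$ over every translate of a neighbourhood of $0$ in $\widehat G$.

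Theorem~\ref{thm:main} weakens these requirements in three ways. First, $\mu$ need not be translation bounded, and the theorem covers every measure with pure point transform. Second, all the coefficients lying in a fixed sector of opening less than $\pi$ may be left out of the sums. Third, if $\mu$ is pure point, the translates may be restricted to any Bohr dense set, such as an open cone in $\RR^d$ or the sequence $n^{3/2}$ in $\RR$. Proposition~\ref{prop:sharp} shows that the angle cannot be enlarged and that, on $\RR^d$, Bohr density cannot be weakened.

The conclusion one would most like to add is a decomposition of $\mu$ into positive definite measures. For continuous functions which are transforms of finite measures, this is provided by Bochner's theorem. Argabright and Gil de Lamadrid asked in \cite{AG} whether every Fourier transformable measure is a linear combination of positive definite measures. Torres de Squire \cite{TdS} related transformable measures to positive definite functions for amalgam spaces and to positive definite quasimeasures, and describes this as answering a conjecture from \cite{AG}. The question as just stated is nevertheless recorded as open by Strungaru \cite{Str18}, who answers it affirmatively for measures supported in a Meyer set. The answer is also affirmative if the summands are allowed to be semi-measures \cite{SS}.

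We settle the question for every LCAG. By Theorem~\ref{thm:AG}, the answer is yes if $G$ is compact or discrete, and no in all other cases, even for positive Bohr almost periodic functions. Theorem~\ref{thm:comb} gives a counterexample on $\RR^d$ which is a strongly almost periodic Dirac comb with Delone support, so that ``Meyer'' cannot be replaced by ``Delone'' in the result of \cite{Str18}. Theorem~\ref{thm:majorant} supplies the correct statement: $\mu$ has such a decomposition exactly when $|\widehat\mu|$ has a majorant which is almost periodic in a suitable sense. We prove the sufficiency of this last condition only for $\sigma$-compact groups.

Several of our tools are classical. Step~2 in the proof of Theorem~\ref{thm:main} localizes the usual argument that nonnegative Fourier--Bohr coefficients are summable. The counterexamples use the Rudin--Shapiro recursion \cite{Ru59} and the interchange of limits for weakly almost periodic functions, due to Grothendieck \cite{Gro} and de Leeuw--Glicksberg \cite{dLG}. Series of periodic combs with growing periods have been used for other purposes in \cite{Kol,MRS}.

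\section{Definitions and notations}

No countability assumption is made on $G$ unless stated. The dual group $\Gamma=\widehat G$ is written additively, and Haar measures are normalized so that Plancherel's theorem holds. A \textbf{measure} is a complex Radon measure, and a locally integrable function is identified with the measure of which it is the density. For a function $f$ on $G$ we put
\[
f^\dagger(t)=f(-t),\quad \widetilde f=\overline{f^\dagger},\quad \widehat f(\chi)=\int_G\overline{\chi(t)}f(t)\,dt,\quad \check f(\chi)=\widehat f(-\chi)\,.
\]
For a measure $\mu$ we put $\langle\widetilde\mu,f\rangle=\overline{\langle\mu,\widetilde f\rangle}$. The total mass of a finite measure $\sigma$ is $\|\sigma\|$. If $\sigma$ lives on $\Gamma$, then $\check\sigma(t)=\int\chi(t)\,d\sigma(\chi)$. We use the test spaces
\[
K_2(G)=\operatorname{Span}\{f*g: f,g\in\Cc(G)\}\ \subset\ \Ac(G)=\{\theta\in\Cc(G):\widehat\theta\in L^1(\Gamma)\}\,.
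\]
A measure $\mu$ is \textbf{translation bounded} if $\|\mu\|_K:=\sup_t|\mu|(t+K)$ is finite for one, and hence every, precompact Borel set $K$ with non-empty interior.

\begin{definition}
A measure $\mu$ on $G$ is \textbf{Fourier transformable} if there is a measure $\widehat\mu$ on $\Gamma$ such that $\check f\in L^2(|\widehat\mu|)$ and $\langle\mu,f*\widetilde f\rangle=\langle\widehat\mu,|\check f|^2\rangle$ for all $f\in\Cc(G)$. It is \textbf{positive definite} if $\langle\mu,f*\widetilde f\rangle\geq0$ for all $f\in\Cc(G)$. The linear span of the positive definite measures is denoted by $LP(G)$.
\end{definition}

The transform $\widehat\mu$ is always translation bounded, and $\mu$ is positive definite if and only if it is transformable with $\widehat\mu\geq0$ \cite[Thms.~2.5 and 4.1]{AG}. For transformable $\mu$ and $\varphi\in K_2(G)$, polarization gives
\begin{equation}\label{eq:conv}
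\mu*\varphi(t)=\int_\Gamma\chi(t)\widehat\varphi(\chi)\,d\widehat\mu(\chi)\,,\qquad \widehat{\varphi\mu}=\widehat\mu*\widehat\varphi\,.
\end{equation}

\subsection{Almost Periodic Functions}

We write $SAP(G)$ and $WAP(G)$ for the bounded uniformly continuous functions whose translates form a relatively compact set in the norm topology and in the weak topology, respectively. Let $\cE(G)$ be the uniform closure of the space of Fourier--Stieltjes transforms of finite measures on $\Gamma$. It contains $SAP(G)$ and $C_0(G)$, it is contained in $WAP(G)$ \cite{Eb}, and it is stable under convolution with $L^1(G)$.

For $h\in WAP(G)$, let $c_\chi(h)$ be the mean of $\overline\chi h$. For $h\in SAP(G)$ put $\|h\|_A=\sum_\chi|c_\chi(h)|\in[0,\infty]$, and call $\{\chi:c_\chi(h)\neq0\}$ the spectrum of $h$. We need three standard facts.
\begin{itemize}
\item[(F1)] A function in $SAP(G)$ is determined by its coefficients. We have $c_\chi(h*k)=c_\chi(h)\widehat k(\chi)$ for $k\in L^1(G)$, and $c_\chi(\check\sigma)=\sigma(\{\chi\})$ for finite $\sigma$; see \cite{Eb,MoSt}.
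\item[(F2)] There is a net of finitely supported functions $m_\alpha:\Gamma\to[0,1]$, tending pointwise to $1$, with $|\sum_\chi m_\alpha(\chi)c_\chi(h)|\leq\|h\|_\infty$ for all $h\in SAP(G)$. These are the Bochner--Fej\'er multipliers.
\item[(F3)] If a net $h_\beta\in SAP(G)$ with $\|h_\beta\|_A\leq C$ converges pointwise to $h\in SAP(G)$, then $\|h\|_A\leq C$.
\end{itemize}
To see (F3), note that the inequalities $|\sum a_jh_\beta(t_j)|\leq C\sup_\chi|\sum a_j\chi(t_j)|$ pass to the limit. By the Bochner--Schoenberg--Eberlein theorem \cite[Thm.~1.9.1]{Ru}, they imply $h=\check\sigma$ with $\|\sigma\|\leq C$. Now use (F1).

\subsection{Almost Periodic Measures}

The spaces $\SAP(G)\subset\EAP(G)\subset\WAP(G)$ consist of the translation bounded measures $\mu$ such that, for all $f\in\Cc(G)$, the function $\mu*f$ lies in $SAP(G)$, $\cE(G)$ and $WAP(G)$, respectively. Members of $\SAP(G)$ are called \textbf{strongly almost periodic}. We also use a larger class, obtained by testing only against $K_2(G)$, as is done for semi-measures in \cite{SS}.

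\begin{definition}
$\SAP_2(G)$ is the space of all measures $\mu$, translation bounded or not, with $\mu*\varphi\in SAP(G)$ for every $\varphi\in K_2(G)$. The \textbf{Fourier--Bohr series} of such a measure is the formal sum $\Fd(\mu)=\sum_\chi c_\chi(\mu)\delta_\chi$ defined by
\[
c_\chi(\mu*\varphi)=c_\chi(\mu)\widehat\varphi(\chi)\qquad\text{for all }\varphi\in K_2(G)\,.
\]
\end{definition}

This is consistent by (F1), since $(\mu*\varphi)*\varphi'=(\mu*\varphi')*\varphi$. On $\SAP(G)$ it gives the usual coefficients. The space $\SAP(G)$ is closed for the norm $\|\cdot\|_K$, and each $c_\chi$ is continuous on it.

\section{Weak Admissibility and Flat Polynomials}

In this section we collect two lemmas. The last assertion of the first one is the known result mentioned in the introduction; see \cite{FRSS}.

\begin{lemma}\label{lem:factor}
For each $\theta\in\Ac(G)$ there are $q\in L^1(\Gamma)$ and $\psi\in\Cc(\Gamma)$ with $\widehat\theta=q*\psi$. In particular, $\widehat\theta\in L^1(|\nu|)$ for each translation bounded measure $\nu$ on $\Gamma$, so that $\nu$ is weakly admissible.
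\end{lemma}
\begin{proof}
Choose $\psi\geq0$ with integral $1$ and with support so small that $\check\psi$ has no zero on $\supp\theta$. By Wiener's lemma, a Fourier transform of an $L^1$ function can be inverted, within this class, on a compact set where it does not vanish. Hence $\theta=\check q\,\check\psi$ for some $q\in L^1(\Gamma)$. Then $\int|\widehat\theta|\,d|\nu|\leq\|q\|_1\,\big\||\nu|*\psi^\dagger\big\|_\infty<\infty$.
\end{proof}

\begin{lemma}\label{lem:RS}
Let $G$ be non-compact, let $V\subset\Gamma$ have non-empty interior, and let $\varepsilon>0$. There is a trigonometric polynomial $P$ on $G$, with real coefficients and spectrum in $V$, such that $\|P\|_A=1$ and $\|P\|_\infty\leq\varepsilon$.
\end{lemma}
\begin{proof}
Multiplying by a character, we may assume that $V$ is a neighbourhood of $0$. Fix $n$ with $2^{(1-n)/2}\leq\varepsilon$ and a neighbourhood $V_0$ of $0$ whose $n$-fold sum lies in $V$. As $\Gamma$ is not discrete, $V_0$ is infinite. Start with $P_0=Q_0=1$ and $S_0=\{0\}$. Given $S_k$, pick $\chi_k\in V_0\setminus(S_k-S_k)$ and set
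\[
P_{k+1}=P_k+\chi_kQ_k,\qquad Q_{k+1}=P_k-\chi_kQ_k,\qquad S_{k+1}=S_k\cup(\chi_k+S_k)\,.
\]
By induction, $S_k$ has $2^k$ points, $P_k$ and $Q_k$ have spectrum $S_k$ and coefficients $\pm1$, and $|P_k|^2+|Q_k|^2=2^{k+1}$. Take $P=2^{-n}P_n$.
\end{proof}

\section{Fourier Transformability of Almost Periodic Measures}

In this section we prove the transformability criterion, draw some consequences, and show that it is sharp.

\begin{definition}
Let $\mu$ be a measure on $G$. A set $D\subset\Gamma$ is \textbf{$\mu$-dense} if for each $\xi\in\Gamma$ there is a net $\xi_\beta\in D$ with
\[
\int_L|\xi_\beta(t)-\xi(t)|\,d|\mu|(t)\to0\qquad\text{for all compact }L\subset G\,.
\]
It is \textbf{Bohr dense} if it is dense in $\Gamma$ for the topology of pointwise convergence on $G$.
\end{definition}

A dense subset of $\Gamma$ is $\mu$-dense for every $\mu$. If $\mu$ is pure point, then every Bohr dense set is $\mu$-dense, because the atoms of $\mu$ in a compact set are absolutely summable.

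\begin{theorem}\label{thm:main}
Let $\mu$ be any measure on $G$. Let $U$ be a precompact open neighbourhood of $0$ in $\Gamma$, let $D\subset\Gamma$ be $\mu$-dense, and let $S\subset\CC$ be a closed sector with vertex $0$ and opening less than $\pi$. The following are equivalent.
\begin{itemize}
\item[(i)] $\mu$ is Fourier transformable and $\widehat\mu$ is pure point.
\item[(ii)] $\mu\in\SAP_2(G)$ and $\mu$ is Fourier transformable.
\item[(iii)] $\mu\in\SAP_2(G)$ and $\Fd(\mu)$ is a translation bounded measure.
\item[(iv)] $\mu\in\SAP_2(G)$ and
\begin{equation}\label{eq:crit}
M:=\sup_{\xi\in D}\ \sum_{\chi\in\xi+U,\ c_\chi(\mu)\notin S}|c_\chi(\mu)|<\infty\,.
\end{equation}
\end{itemize}
In this case $\widehat\mu=\Fd(\mu)$.
\end{theorem}
\begin{proof}
$(i)\Rightarrow(ii)$: By \eqref{eq:conv}, each $\mu*\varphi$ is an absolutely convergent series of characters.

$(ii)\Rightarrow(iii)$: By \eqref{eq:conv} and (F1) we have $c_\chi(\mu)=\widehat\mu(\{\chi\})$, and $\widehat\mu$ is translation bounded.

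$(iii)\Rightarrow(i)$: This is the argument of \cite[Thm.~7.1]{Str17}. Let $f\in\Cc(G)$. By Lemma~\ref{lem:factor}, the series $\sum_\chi c_\chi(\mu)|\check f(\chi)|^2\chi$ converges absolutely. It has the same coefficients as $\mu*(f*\widetilde f)^\dagger$, so the two functions agree by (F1). Evaluating at $0$ shows that $\mu$ is transformable with $\widehat\mu=\Fd(\mu)$.

$(iii)\Rightarrow(iv)$ is clear.

$(iv)\Rightarrow(iii)$: Write $c_\chi=c_\chi(\mu)$.

\emph{Step 1: localization.} Fix $f\in\Cc(G)$ with $\widehat f(0)=1$, and let $\varphi=f*\widetilde f$ and $K=\supp f\cup\supp\widetilde f$. On the Banach space of continuous functions supported in $K$, the bounded bilinear forms $(f_1,f_2)\mapsto\mu*f_1*f_2(t)$, $t\in G$, are pointwise bounded. By the uniform boundedness principle, applied in each variable, they are uniformly bounded. Since $\xi\varphi=(\xi f)*(\xi\widetilde f)$, the functions
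\[
g_\xi:=(\overline\xi\mu)*\varphi=\overline\xi\cdot\big(\mu*(\xi\varphi)\big)\in SAP(G)\,,\qquad\xi\in\Gamma\,,
\]
are therefore uniformly bounded. Their coefficients are $c_\chi(g_\xi)=c_{\chi+\xi}\,|\widehat f(\chi)|^2$.

Choose $k\in L^1(G)$ such that $\widehat k\geq0$, $\widehat k(0)>0$ and $\supp\widehat k\subset U$, scaled so that $w:=|\widehat f|^2\widehat k\leq1$. A multiple of $|\check\psi|^2$ will do, for a nonzero $\psi\geq0$ in $\Cc(\Gamma)$ with small support. Put $h_\xi=g_\xi*k$. There is a constant $C_1$ such that
\[
\|h_\xi\|_\infty\leq C_1\,,\qquad c_\chi(h_\xi)=w(\chi)\,c_{\chi+\xi}\qquad\text{for all }\xi,\chi\in\Gamma\,.
\]

\emph{Step 2: removing the sector.} After multiplying $\mu$ by a unimodular constant, we may assume that $\re z\geq\delta|z|$ on $S$ for some $\delta\in(0,1]$. Then
\[
\delta|z|\leq\re z+2|z|\,1_{\CC\setminus S}(z)\qquad\text{for all }z\in\CC\,.
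\]
Let $\xi\in D$. Apply this to $z=c_{\chi+\xi}$, multiply by $m_\alpha(\chi)w(\chi)$ and sum over $\chi$. By (F2) and \eqref{eq:crit},
\[
\delta\sum_\chi m_\alpha(\chi)w(\chi)|c_{\chi+\xi}|\leq\|h_\xi\|_\infty+2M\,.
\]
Letting $m_\alpha\to1$, we get $\|h_\xi\|_A\leq C_2:=(C_1+2M)/\delta$ for all $\xi\in D$.

\emph{Step 3: from $D$ to $\Gamma$.} Let $\xi\in\Gamma$, and take a net $\xi_\beta\in D$ as in the definition of $\mu$-density. Since
\[
|g_{\xi_\beta}(t)-g_\xi(t)|\leq\|\varphi\|_\infty\int_{t-\supp\varphi}|\xi_\beta(s)-\xi(s)|\,d|\mu|(s)\,,
\]
the bounded net $g_{\xi_\beta}$ converges to $g_\xi$ uniformly on compact sets. As $k$ is integrable, $h_{\xi_\beta}\to h_\xi$ pointwise. By (F3),
\[
\sum_\chi w(\chi)|c_{\chi+\xi}|=\|h_\xi\|_A\leq C_2\qquad\text{for all }\xi\in\Gamma\,.
\]
The continuous function $w$ is bounded away from zero on a neighbourhood of $0$, and (iii) follows.
\end{proof}

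For $\mu\in\SAP(G)$, the equivalence of (ii) and (iii) is the criterion of \cite{Str17,FRSS}. Taking $S=[0,\infty)$, we also see that $\mu\in\SAP_2(G)$ is positive definite if and only if all $c_\chi(\mu)\geq0$. So the admissibility condition in \cite[Thm.~7.11]{Str17} holds automatically. In Euclidean space we obtain the following.

\begin{corollary}
Let $\mu\in\SAP(\RR^d)$ be pure point. Let $D\subset\RR^d$ be a set containing arbitrarily large balls, or let $d=1$ and $D=\{n^{3/2}:n\in\NN\}$. Then $\mu$ is Fourier transformable if and only if \eqref{eq:crit} holds.
\end{corollary}
\begin{proof}
Non-empty Bohr open sets are relatively dense, so they meet every set of the first kind. By van der Corput's estimate, $N^{-1}\sum_{n\leq N}e^{2\pi i xn^{3/2}}\to0$ for each $x\neq0$. Hence $n^{3/2}$ is equidistributed in the Bohr compactification of $\RR$. In both cases $D$ is Bohr dense.
\end{proof}

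\begin{remark}
The passage from $\SAP$ to $\SAP_2$ adds transformable measures. By Lemma~\ref{lem:RS}, there are finitely supported measures $\kappa_j$ on $[0,\frac12]$ with $\|\kappa_j\|=j$ and $\|\widehat{\kappa_j}\|_\infty\leq2^{-j}$. The sum
\[
\mu=\sum_{j\geq1}\kappa_j*\delta_{2^{j-1}+2^j\ZZ}
\]
is locally finite and its terms have disjoint supports, so $\mu$ is not translation bounded. By Poisson summation, the $j$-th term has a pure point transform of mass at most $2^{-j}$ on each half-open unit interval. By Lemma~\ref{lem:factor} and dominated convergence, the sum of these transforms is the transform of $\mu$.
\end{remark}

Next we turn to sharpness. Note that if $D$ is not dense, or not Bohr dense, then the same is true of $D+U$ for all small enough $U$.

\begin{proposition}\label{prop:sharp}
Let $G$ be non-compact, let $D\subset\Gamma$, and let $U$ be a precompact open neighbourhood of $0$ in $\Gamma$.
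\begin{itemize}
\item[(i)] There is a non-transformable $h\in SAP(G)$ with purely imaginary coefficients. Hence a sector of opening $\pi$ is not allowed in Theorem~\ref{thm:main}.
\item[(ii)] If $D+U$ is not dense, then $h$ can be chosen with spectrum disjoint from $D+U$.
\item[(iii)] If $G=\RR^d$ and $D+U$ is not Bohr dense, then there is a non-transformable pure point measure $\mu\in\SAP(\RR^d)$ with
\[
\sup_{\xi\in D}\sum_{\chi\in\xi+U}|c_\chi(\mu)|<\infty\,.
\]
\end{itemize}
\end{proposition}
\begin{proof}
(i), (ii). Let $V\subset\Gamma$ be non-empty, open and precompact, and in case (ii) disjoint from $D+U$. It contains pairwise disjoint non-empty open sets $V_j$, $j\geq1$. Take $P_j$ from Lemma~\ref{lem:RS} with spectrum in $V_j$ and $\|P_j\|_\infty\leq2^{-j}$, and let $h=i\sum_jP_j$. Then $\sum_{\chi\in V}|c_\chi(h)|=\infty$, so $h$ is not transformable by Theorem~\ref{thm:main}.

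(iii). By the theorems of Urysohn and Stone--Weierstrass on the Bohr compactification, there is a trigonometric polynomial $p$ with $|p|\leq\frac12$ on $D+U$ and $|p|\geq2$ on some open cube $V$ of side less than $1$. Let $\beta_j$ be the finitely supported measure with $\widehat{\beta_j}=p^j$. Take $V_j\subset V$ and $P_j$ as above, now with $\|\beta_j\|\,\|P_j\|_\infty\leq2^{-j}$. The series
\[
\mu=\sum_{j\geq1}\beta_j*(P_j\,\delta_{\ZZ^d})
\]
converges in the norm $\|\cdot\|_K$. Hence $\mu$ is pure point and strongly almost periodic, with
\[
\Fd(\mu)=\sum_{j\geq1}p^j\cdot\big(\Fd(P_j)*\delta_{\ZZ^d}\big)\,.
\]
The terms are carried by the disjoint sets $V_j+\ZZ^d$. For $\xi\in D$, the $j$-th term has mass at most $2^{-j}\|\delta_{\ZZ^d}\|_U$ on $\xi+U$. On $V$ it has mass at least $2^j$, so $\mu$ is not transformable.
\end{proof}

\section{Linear Combinations of Positive Definite Measures}

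In this section we first describe $LP(G)$ by majorants of $|\widehat\mu|$. We then find an obstruction to the existence of a majorant, and use it to answer the question of Argabright and Gil de Lamadrid.

\subsection{Almost Periodic Majorants}

\begin{theorem}\label{thm:majorant}
Let $\mu$ be a Fourier transformable measure on $G$.
\begin{itemize}
\item[(i)] If $\mu\in LP(G)$, then $|\widehat\mu|\leq\nu$ for some $\nu\in\EAP(\Gamma)$.
\item[(ii)] If $G$ is $\sigma$-compact, the converse holds.
\end{itemize}
\end{theorem}
\begin{proof}
(i) If $\mu=\sum a_j\gamma_j$ with $\gamma_j$ positive definite, then $|\widehat\mu|\leq\widehat\gamma$ for $\gamma=\sum|a_j|\gamma_j$. Let $\psi\in\Cc(\Gamma)$ and $F=\widehat\gamma*\psi$, which is bounded and uniformly continuous. By \eqref{eq:conv}, $F*\widehat\varphi=\widehat{\varphi\gamma}*\psi\in\cE(\Gamma)$ for all $\varphi\in K_2(G)$. These $\widehat\varphi$ are dense in $L^1(\Gamma)$, by Plancherel's theorem. So $F*q\in\cE(\Gamma)$ for all $q\in L^1(\Gamma)$, and an approximate identity gives $F\in\cE(\Gamma)$. Thus $\widehat\gamma\in\EAP(\Gamma)$.

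(ii) We change $\nu$ by a bounded function so as to obtain the transform of a measure. Choose compact sets $K_n$, $n\geq1$, whose interiors cover $G$, and functions $\zeta_n\in\Ac(G)$ with $\zeta_n=1$ on $K_n$ and $\supp\zeta_n\subset K_{n+1}$. With $\zeta_n=0$ for $n\leq0$, put
\[
\theta_n=\zeta_n-\zeta_{n-1}\,,\qquad\kappa_n=\zeta_{n+1}-\zeta_{n-2}\qquad(n\geq1)\,.
\]
Then $\kappa_n\theta_n=\theta_n$, and $\kappa_n=0$ on $K_{n-2}$ for $n\geq3$.

By Lemma~\ref{lem:factor}, $\nu*\widehat{\theta_n}$ has the form $(\nu*\psi)*q$, and so it belongs to $\cE(\Gamma)$. Pick a finite measure $\sigma_n$ on $G$ with $\|\widehat{\sigma_n}-\nu*\widehat{\theta_n}\|_\infty\,\|\widehat{\kappa_n}\|_1\leq2^{-n}$. The function
\[
g_n:=\widehat{\kappa_n\sigma_n}-\nu*\widehat{\theta_n}=\big(\widehat{\sigma_n}-\nu*\widehat{\theta_n}\big)*\widehat{\kappa_n}
\]
satisfies $\|g_n\|_\infty\leq2^{-n}$. The sum $\tau=\sum_n\kappa_n\sigma_n$ is locally finite, and hence a measure.

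Let $f\in\Cc(G)$ and $\varphi=f*\widetilde f$. By Fourier inversion and Fubini's theorem,
\[
\langle\kappa_n\sigma_n,\varphi\rangle=\int_\Gamma\check\varphi\,\big(\nu*\widehat{\theta_n}+g_n\big)\,d\chi=\int_\Gamma(\varphi\theta_n)^\vee\,d\nu+\int_\Gamma\check\varphi\,g_n\,d\chi\,.
\]
Sum over $n\leq N$, with $N$ so large that $\supp\varphi\subset K_{N-1}$. Since $\sum_{n\leq N}\varphi\theta_n=\varphi$ and $\check\varphi\geq0$, we get
\[
\Big|\langle\tau,\varphi\rangle-\int_\Gamma\check\varphi\,d\nu\Big|\leq\int_\Gamma\check\varphi\,d\chi=\varphi(0)\,.
\]
Therefore $\gamma=\frac12(\tau+\widetilde\tau)+\delta_0$ satisfies
\[
\langle\gamma,\varphi\rangle=\re\langle\tau,\varphi\rangle+\varphi(0)\geq\int_\Gamma\check\varphi\,d\nu\geq|\langle\mu,\varphi\rangle|\,.
\]
The measures $\mu_1=\frac12(\mu+\widetilde\mu)$ and $\mu_2=\frac1{2i}(\mu-\widetilde\mu)$ take the values $\re\langle\mu,\varphi\rangle$ and $\im\langle\mu,\varphi\rangle$ at $\varphi$. So $\gamma$, $\gamma+\mu_1$ and $\gamma+\mu_2$ are positive definite, and
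\[
\mu=(\gamma+\mu_1)+i(\gamma+\mu_2)-(1+i)\gamma\,.\qedhere
\]
\end{proof}

Together with Theorem~\ref{thm:main}, this gives a criterion in terms of the Fourier--Bohr series alone.

\begin{corollary}
Let $G$ be $\sigma$-compact and $\mu\in\SAP_2(G)$. Then $\mu\in LP(G)$ if and only if $\sum_\chi|c_\chi(\mu)|\delta_\chi$ has a majorant in $\EAP(\Gamma)$.
\end{corollary}

\begin{remark}
On a $\sigma$-compact group, Theorem~\ref{thm:majorant} gives $\mu\in LP(G)$ whenever $|\widehat\mu|$ is strongly almost periodic, or $|\widehat\mu|(\xi+U)\to0$ as $\xi\to\infty$. The first case includes the transformable measures with Meyer set support, whose transforms are norm almost periodic \cite{Str18}. Unlike \cite{Str18}, our proof gives no control over the supports of the summands.
\end{remark}

\subsection{An Obstruction}

Partition $\NN=\{1,2,\dots\}$ into infinite sets $\NN_{R,i}$, indexed by the pairs of integers $1\leq i\leq R$. Let $\cJ$ be the countable family of all sets
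\[
J=\{m_1,\dots,m_R\}\,,\qquad R\geq1\,,\quad m_i\in\NN_{R,i}\,.
\]
We say that $J$ has \textbf{type} $(R,i)$ if $\max J=m_i$. Given a sequence $(t_m)$ in $\Gamma$, we write $t_J=\sum_{m\in J}t_m$.

\begin{lemma}\label{lem:obstruction}
Let $(t_m)$ be a sequence in $\Gamma$, let $W\subset\Gamma$ be compact, and let $c>0$. For each $R$, let $K_{R,1},\dots,K_{R,R}$ be pairwise disjoint compact subsets of $W$. If a positive measure $\rho$ satisfies
\[
\rho(t_J+K_{R,i})\geq c\qquad\text{whenever }J\in\cJ\text{ has type }(R,i)\,,
\]
then $\rho$ has no majorant in $\WAP(\Gamma)$.
\end{lemma}
\begin{proof}
Suppose that $\rho\leq\nu\in\WAP(\Gamma)$. Let $W'$ be a compact neighbourhood of $W$, and fix $R$. Choose $\psi_1,\dots,\psi_R\in\Cc(\Gamma)$ with $\psi_i\geq1_{K_{R,i}}$ and $\sum_i\psi_i\leq1_{W'}$. The functions $F_i=\nu*\psi_i^\dagger$ lie in $WAP(\Gamma)$. They satisfy $\sum_iF_i\leq\|\nu\|_{W'}$, and $F_i(t_J)\geq c$ when $J$ has type $(R,i)$.

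Take a free ultrafilter $\mathcal U_i$ on each $\NN_{R,i}$. For $F\in WAP(\Gamma)$, let $\Theta_iF$ be the weak limit of $F(\cdot+t_m)$ along $\mathcal U_i$, which exists by weak compactness. Then $\Theta_i$ is a linear contraction of $WAP(\Gamma)$ which commutes with translations. It is weakly continuous, so it also commutes with each $\Theta_j$. Consequently
\[
\Lambda(F):=(\Theta_1\cdots\Theta_RF)(0)=\lim_{m_1\to\mathcal U_1}\cdots\lim_{m_R\to\mathcal U_R}F(t_{m_1}+\dots+t_{m_R})
\]
does not depend on the order of the limits.

To evaluate $\Lambda(F_i)$, take the limit in $m_i$ first. With the other indices fixed, $\{m_1,\dots,m_R\}$ has type $(R,i)$ for all large $m_i$. Hence $\Lambda(F_i)\geq c$, and
\[
Rc\leq\Lambda(F_1+\dots+F_R)\leq\|\nu\|_{W'}\,.
\]
This is impossible for large $R$.
\end{proof}

\subsection{The Question of Argabright and Gil de Lamadrid}

\begin{theorem}\label{thm:AG}
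For a LCAG $G$, the following are equivalent.
\begin{itemize}
\item[(i)] Every Fourier transformable measure on $G$ belongs to $LP(G)$.
\item[(ii)] Every Fourier transformable, strictly positive function in $SAP(G)$ belongs to $LP(G)$.
\item[(iii)] $G$ is compact or discrete.
\end{itemize}
\end{theorem}
\begin{proof}
$(iii)\Rightarrow(i)$: If $G$ is compact, each measure $\mu$ is finite and $|\widehat\mu|\leq\|\mu\|\,\widehat{\delta_0}$, so Theorem~\ref{thm:majorant} applies. If $G$ is discrete, $\widehat\mu$ is a finite measure. It is a linear combination of four positive finite measures, each of which is the transform of a positive definite function.

$(i)\Rightarrow(ii)$ is trivial.

$(ii)\Rightarrow(iii)$: Assume that $G$, and hence $\Gamma$, is neither compact nor discrete. Let $W$ be a compact symmetric neighbourhood of $0$ in $\Gamma$, and let $W_4=W+W+W+W$. As $\Gamma$ is not compact, we can choose recursively
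\[
t_m\notin\Big\{\sum_{l<m}\epsilon_lt_l:\epsilon_l\in\{0,1,-1\}\Big\}+W_4\,.
\]
For $J\neq J'$, looking at the largest element of the symmetric difference shows that $t_J-t_{J'}\notin W_4$. So each translate of $W$ meets at most one of the sets $t_J+W$.

As $\Gamma$ is not discrete, for each $R$ there are disjoint compact sets $K_{R,1},\dots,K_{R,R}\subset W$ with non-empty interior. For $J$ of type $(R,i)$, Lemma~\ref{lem:RS} gives a polynomial $P_J$ with spectrum in $t_J+K_{R,i}$ and $\|P_J\|_A=1$. We can arrange that $\sum_J\|P_J\|_\infty\leq\frac12$. Let
\[
h=\sum_{J\in\cJ}P_J\in SAP(G)\,.
\]
Then $\Fd(h)=\sum_J\Fd(P_J)$ has mass at most $1$ on each translate of $W$. By Theorem~\ref{thm:main}, $h$ is transformable with transform $\Fd(h)$, and $\overline h$ is transformable as well. Moreover,
\[
|\Fd(h)|(t_J+K_{R,i})=1\qquad\text{for all $J$ of type $(R,i)$}\,.
\]
By Lemma~\ref{lem:obstruction} and Theorem~\ref{thm:majorant}(i), $h\notin LP(G)$. The constant $1$ is positive definite. Hence one of the strictly positive transformable functions $1+\re h$ and $1+\im h$ is not in $LP(G)$.
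\end{proof}

\begin{remark}
Lemma~\ref{lem:obstruction} also applies to $|\widehat\mu|$ for every transformable $\mu$ with $\|\widehat\mu-\Fd(h)\|_W<1$. So, unless $G$ is compact or discrete, $LP(G)$ is not even dense among the transformable measures for the norm $\mu\mapsto\|\widehat\mu\|_W$.
\end{remark}

\section{On a class of Dirac combs with Delone support}

In this section we show that the counterexample can be made a weighted Dirac comb whose support is a Delone set, that is, uniformly discrete and relatively dense. We identify $\widehat\RR$ with $\RR$ through $e(x)=e^{2\pi ix}$, and we write $I_l=[l,l+1)$ for $l\in\ZZ$.

Let $u$ be a periodic sequence on $\ZZ$ and let $Q\in\NN$. By Poisson summation, the comb $\omega_u=\sum_nu(n)\delta_{Qn}$ has the transform
\begin{equation}\label{eq:poisson}
\widehat{\omega_u}=\frac1Q\sum_{\eta\in\RR/\ZZ}c_\eta(u)\,\delta_{(\eta+\ZZ)/Q}\,.
\end{equation}
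So $|\widehat{\omega_u}|$ is $1/Q$-periodic, with mass $\|u\|_A$ on each $I_l$. The following lemma will let us pull the atoms of a cluster apart while keeping control of the transform.

\begin{lemma}\label{lem:spread}
For each $N\in\NN$ and $\varepsilon>0$ there are periodic sequences $u_0,\dots,u_N$ on $\ZZ$, with pairwise disjoint supports, such that $\|u_0\|_A=1$ and
\[
\|u_s\|_\infty\leq\|u_s-u_0\|_A\leq\varepsilon\qquad(1\leq s\leq N)\,.
\]
\end{lemma}
\begin{proof}
For an odd prime $p$, let $X$ be the set of integers which are nonzero squares modulo $p$, and let $\lambda_p$ be the Legendre symbol. Then $1_X=\frac12(1+\lambda_p-1_{p\ZZ})$. Gauss sums give $\|\lambda_p\|_A=(p-1)/\sqrt p$, while $\|1\|_A=\|1_{p\ZZ}\|_A=1$. Thus $\|1_X\|_A\to\infty$ as $p\to\infty$. The sequences
\[
v^p_0=1_X/\|1_X\|_A\,,\qquad v^p_1=-1_{\ZZ\setminus X}/\|1_X\|_A
\]
have disjoint supports, $\|v_0^p\|_A=1$, and $\|v_1^p-v_0^p\|_A=1/\|1_X\|_A\to0$.

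Take $n$ with $2^n>N$, then $\delta>0$ with $(1+\delta)^n-1\leq\varepsilon$, and then distinct primes $p_1,\dots,p_n$ with $\|v_1^{p_j}-v_0^{p_j}\|_A\leq\delta$. If $s$ has binary digits $s_1,\dots,s_n$, put $u_s=\prod_jv^{p_j}_{s_j}$. These sequences have disjoint supports. The norm $\|\cdot\|_A$ is submultiplicative, and it is multiplicative on sequences with coprime periods. Hence $\|u_0\|_A=1$ and $\|u_s-u_0\|_A\leq(1+\delta)^n-1$. Finally, $u_s=u_s-u_0$ on the support of $u_s$, for $s\geq1$.
\end{proof}

\begin{theorem}\label{thm:comb}
For each $d\geq1$ there is a Fourier transformable measure $\mu\in\SAP(\RR^d)$, whose support is a Delone set, such that $|\widehat\mu|$ has no majorant in $\WAP(\RR^d)$. In particular, $\mu\notin LP(\RR^d)$.
\end{theorem}
\begin{proof}
We first treat $d=1$. We construct a periodic comb $\mu_J$ for each $J\in\cJ$, and add them up.

\emph{Step 1: a factor which selects $t_J$.} Let $w(x)=4\max(1-4|x|,0)$. Then
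\[
\widehat w(\xi)=\Big(\frac{\sin(\pi\xi/4)}{\pi\xi/4}\Big)^2\geq0\,,\qquad\widehat w\geq\tfrac12\ \text{ on }[0,1]\,.
\]
The numbers $a_k=\sup_{\xi\in[0,1]}\widehat w(\xi-k)$, $k\in\ZZ$, are summable. Fix $M\in\NN$ with $\sum_{k\in M\ZZ\setminus\{0\}}a_k\leq\frac1{16}$, and put
\[
t_m=M2^m\,,\qquad N_J=M2^{1+\max J}\,,\qquad\Pi_J=t_J+N_J\ZZ\subset M\ZZ\,.
\]
The progressions $\Pi_J$ are pairwise disjoint. Indeed, if $\Pi_J$ meets $\Pi_{J'}$ and $\max J\leq\max J'$, then comparing binary digits gives $J\subset J'$, and no member of $\cJ$ properly contains another. Define
\[
\alpha_J=\frac1{N_J}\sum_{x\in\ZZ/N_J}w(x)\,e(t_Jx)\,\delta_x\,,
\]
where $\ZZ/N_J$ stands for $\{n/N_J:n\in\ZZ\}$. This measure has finite support in $(-\frac14,\frac14)$ and weights of modulus at most $1$. By Poisson summation, $\widehat{\alpha_J}=\sum_{k\in\Pi_J}\widehat w(\cdot-k)\geq0$. Hence $\widehat{\alpha_J}\geq\frac12$ on $I_{t_J}$, and for all $l\in\ZZ$ and $J\in\cJ$,
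\begin{equation}\label{eq:alpha}
\sum_{J'\in\cJ}\sup_{I_l}\widehat{\alpha_{J'}}\leq\sum_{k\in\ZZ}a_k\,,\qquad\sum_{J'\neq J}\sup_{I_{t_J}}\widehat{\alpha_{J'}}\leq\frac1{16}\,.
\end{equation}

\emph{Step 2: a factor which selects $K_{R,i}$.} For each $R$, choose disjoint closed intervals $L_{R,1},\dots,L_{R,R}\subset(0,1)$ of positive length. Choose $\ell_R\in\NN$ so large that, for each $i$, some translate $B_{R,i}$ of the $1$-periodic Fej\'er kernel of degree $\ell_R-1$ has integral greater than $\frac12$ over $L_{R,i}$. The sets
\[
K_{R,i}=\{\xi\in[0,1]:2^R\xi\in L_{R,i}+\ZZ\}\subset(0,1)
\]
are compact, and they are disjoint for fixed $R$. For $J$ of type $(R,i)$, let $b_J$ be the measure with $\widehat{b_J}(\xi)=B_{R,i}(2^R\xi)\geq0$. It is supported in $\{2^Rn:|n|<\ell_R\}$, its weights have modulus at most $1$, and
\[
\int_0^1\widehat{b_J}\,d\xi=1\,,\qquad\int_{K_{R,i}}\widehat{b_J}\,d\xi>\frac12\,.
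\]

\emph{Step 3: disjoint positions.} For each $R$, enumerate the members of $\cJ$ of cardinality $R$ by $p=1,2,\dots$. If $J$ is the $p$-th one and has type $(R,i)$, put $r_J=2^{R-1}+2^{R+p}\ell_R$. Let $Q_J$ be a multiple of $2^{R+p+1}\ell_R$, so large that the lower Riemann sum of $1_{K_{R,i}}\widehat{b_J}$ on $[0,1]$ with mesh $1/Q_J$ is at least $\frac12$. Then the integers
\begin{equation}\label{eq:sites}
r_J+2^Rn+Q_Jm\qquad(J\in\cJ,\ R=\operatorname{card}J,\ |n|<\ell_R,\ m\in\ZZ)
\end{equation}
are all distinct. Indeed, such an integer equals $2^{R-1}+2^R(n+2\ell_Rq)$ with $q\in2^{p-1}+2^p\ZZ$. It therefore determines first $R$, then $n$ and $q$, then $p$ and $J$, and finally $m$.

\emph{Step 4: the measure.} Choose $\varepsilon_J>0$ with
\[
\sum_J\varepsilon_J\big(1+\|\widehat{b_J}\|_\infty\|\alpha_J\|\big)\leq\frac1{16}\,.
\]
Fix $J$, and let $x_1,\dots,x_N$ be the atoms of $\alpha_J$. Take $u_0,\dots,u_N$ from Lemma~\ref{lem:spread} with $\varepsilon=\varepsilon_J$, and put $\omega_{J,s}=\sum_mu_s(m)\delta_{Q_Jm}$. Define
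\[
\mu_J=\delta_{r_J}*b_J*\sum_{s=1}^N\alpha_J(\{x_s\})\,\delta_{x_s}*\omega_{J,s}\,,\qquad\mu=\sum_{J\in\cJ}\mu_J\,.
\]
Each atom of $\mu_J$ is obtained by adding some $x_s$ to an integer \eqref{eq:sites} with $u_s(m)\neq0$. These integers are distinct, and $m$ determines $s$. So the $\mu_J$ have disjoint supports, and any two atoms of $\mu$ are more than $\frac12$ apart. The weights of $\mu_J$ have modulus at most $\varepsilon_J$, so the series converges in the norm $\|\cdot\|_{[0,1]}$. As each $\mu_J$ is periodic, $\mu\in\SAP(\RR)$ and $\Fd(\mu)=\sum_J\widehat{\mu_J}$ coefficientwise.

\emph{Step 5: the transform.} Write $\omega_{J,s}=\omega_{J,0}+(\omega_{J,s}-\omega_{J,0})$ and use \eqref{eq:poisson}. This gives $\widehat{\mu_J}=\lambda_J+\rho_J$, where
\[
\lambda_J=e(-r_J\,\cdot)\,\widehat{b_J}\,\widehat{\alpha_J}\,\widehat{\omega_{J,0}}\,,\qquad|\rho_J|(I_l)\leq\varepsilon_J\|\widehat{b_J}\|_\infty\|\alpha_J\|\quad\text{for all }l\,.
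\]
The measure $\pi_J=|\widehat{\omega_{J,0}}|$ is $1/Q_J$-periodic, with mass $1/Q_J$ per period. The frequencies of $\widehat{b_J}$ are integers of modulus less than $Q_J$, so $\int_{I_l}\widehat{b_J}\,d\pi_J=1$. Hence $|\lambda_J|(I_l)\leq\sup_{I_l}\widehat{\alpha_J}$, and \eqref{eq:alpha} gives
\[
\sum_J|\widehat{\mu_J}|(I_l)\leq\sum_{k\in\ZZ}a_k+\frac1{16}\qquad\text{for all }l\,.
\]
By Theorem~\ref{thm:main}, $\mu$ is Fourier transformable and $\widehat\mu=\sum_J(\lambda_J+\rho_J)$.

Now let $J$ have type $(R,i)$. The measure $\widehat{b_J}\,\pi_J$ is $1$-periodic, and $\widehat{\alpha_J}\geq\frac12$ on $I_{t_J}$. By the choice of $Q_J$,
\[
|\lambda_J|(t_J+K_{R,i})\geq\frac12\int_{K_{R,i}}\widehat{b_J}\,d\pi_J\geq\frac14\,.
\]
On $I_{t_J}$, the $\lambda_{J'}$ with $J'\neq J$ have total mass at most $\frac1{16}$ by \eqref{eq:alpha}. The $\rho_{J'}$ also have total mass at most $\frac1{16}$ there. Therefore
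\[
|\widehat\mu|(t_J+K_{R,i})\geq\frac18\,.
\]
By Lemma~\ref{lem:obstruction}, $|\widehat\mu|$ has no majorant in $\WAP(\RR)$, and Theorem~\ref{thm:majorant}(i) gives $\mu\notin LP(\RR)$. In particular some $\mu_J$ is nonzero. The support of $\mu$ contains the periodic support of this $\mu_J$, so it is relatively dense.

For $d>1$, take $\mu\otimes\delta_{\ZZ^{d-1}}$. It is strongly almost periodic, with Fourier--Bohr series $\widehat\mu\otimes\delta_{\ZZ^{d-1}}$, so it is transformable. Lemma~\ref{lem:obstruction} applies with the points $(t_m,0)$ and the sets $K_{R,i}\times\{0\}$.
\end{proof}

The transform of a pure point measure is strongly almost periodic \cite[Cor.~11.1]{GA}. Applying this to the measure of Theorem~\ref{thm:comb}, we find that almost periodic measures have no Jordan decomposition within their class.

\begin{corollary}
There is a pure point measure in $\SAP(\RR^d)$ which is not a linear combination of positive weakly almost periodic measures.
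\end{corollary}

\end{document}
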